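\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ah}{\mathbb{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\hgt}{\mathrm{ht}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Ch}{\mathrm{Ch}}
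\newcommand{\Ann}{\mathrm{Ann}\,}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{On primitive ideals of quantum moduli spaces\\ with fixed conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $O_1,\ldots,O_k$ be semisimple conjugacy classes of a simply connected complex semisimple group $G$, each equipped with an equivariant quantization. Placed at the punctures of a surface of genus $g\geqslant 2$, they define a quantization $\Mc$ of the moduli space of flat $G$-connections. We find all prime ideals of $\Mc$, their classical limits, and the inclusions among them. These ideals are primitive and finite in number. They correspond to the parabolic reductions that satisfy an explicit integrality condition on the highest weights which the quantum classes attach to points of the maximal torus. In particular, we obtain a necessary and sufficient condition for $\Mc$ to be simple.
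\end{abstract}

\section{Introduction}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$ and maximal torus $T$, and let $U_q(\g)$, $q=e^\hbar$, be its quantum group. A semisimple conjugacy class $O\subset G$ is quantized by a quotient $\C_\hbar[O]$ of the reflection equation algebra, \cite{DM,M1,M2}. Ashton and Mudrov discovered that, for $GL(n)$, one and the same algebra $\C_\hbar[O]$ acts on a highest weight module for every point $a\in O\cap T$, \cite{AM1}; see \cite{AM2,M2} for other groups. A quantum class thus comes with a finite set of highest weights $\xi_a$. We show that these weights determine the primitive spectrum of the global object assembled from quantum classes, the quantum moduli space.

Take a surface of genus $g\geqslant 2$ with $k\geqslant 0$ punctures and assign a quantum class $\C_\hbar[O_i]$ to the $i$-th puncture. The combinatorial quantization of Chern--Simons theory, \cite{AGS,BR,BBJ}, produces an algebra $\Mc$ over $\C(\!(\hbar)\!)$. It deforms the polynomial ring of the moduli space of flat connections with local monodromies in $O_i$, and its definition involves no completion. Let $L\subset G$ be a standard Levi subgroup and let $a_i\in O_i\cap T$ be points taken up to the Weyl group of $L$. We call this collection resonant if the weight
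$$
\xi_{a_1}+\ldots+\xi_{a_k}-(2g-2)\rho
$$
has a non-negative integer coefficient at each simple root outside $L$. The precise, multiplicative, form of the condition is (\ref{res}). Our main result, Theorem \ref{main}, is a bijection between resonant collections and prime ideals of $\Mc$. It reverses inclusions, every prime ideal is primitive, and its classical limit cuts out the connections that reduce to $L$ with local monodromies conjugate to $a_i$. As a consequence, $\Mc$ is simple exactly when no maximal Levi subgroup is resonant. For $k=0$, where $\Mc$ is the $G$-skein algebra of a closed surface, this is always the case.

Baseilhac, Faitg and Roche proved that quantum moduli algebras are Noetherian and finitely generated, and proposed the study of their prime and primitive spectra, \cite{BFR1}. Most of the work on their representations concerns roots of unity, where the algebras are finite over their centers, \cite{GJS,FKL,BFR2}. For closed surfaces, the absence of zero divisors at generic $q$ was recently derived from that case by means of generic freeness, \cite{Div}. We know of no earlier description of the spectrum of $\Mc$ for generic $q$.

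The local part of our argument follows Losev's way of restricting ideals to a formal slice, \cite{Lo}. The slices that matter turn out to be reductions by tori, whose ideals were described by Musson and Van den Bergh, \cite{MV}. We tell ideals apart by a one-sided support, in the spirit of \cite{BB}. Unlike enveloping algebras, $\Mc$ has no filtration that ties it to its formal neighbourhoods, and this causes two difficulties. First, a proper ideal might become the unit ideal at $\hbar=0$. We exclude this by passing to a root of unity $\ve$ of large prime order $p$, where $\ve-1$ is $p$-adically small. (Reduction modulo $p$ was applied to simplicity of additive reductions in \cite{Ti}.) Second, an ideal of a slice need not come from $\Mc$. We produce the required ideals by induction from a quantum Borel subgroup. The method does not cover genus $0$ and $1$, non-semisimple classes, or algebraic values of $q$.

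Section 2 fixes the setting, and Section 3 introduces the highest weights. Section 4 is devoted to the classical geometry. The first difficulty is resolved in Section 5 and the second in Section 7, after the local analysis of Section 6. The classification is assembled in Section 8.

\section{Preliminaries}
Denote by $\al_j$ the simple roots, by $\om_j$ the fundamental weights, and by $\rho$ their sum. Put $\hgt\lambda=\langle\lambda,2\rho^\vee\rangle$. Let $\oo=\C[\![\hbar]\!]$, $\K=\C(\!(\hbar)\!)$, and $v=q^{1/D}$, where $D$ clears the denominators of the inner product on weights. A submodule is called saturated if the quotient has no $\hbar$-torsion.

Let $U$ be Lusztig's form of $U_q(\g)$ over $\Z[v^{\pm1}]$. Its modules are assumed to be locally finite weight modules. Over $\oo$, the functor of $U$-invariants is exact and commutes with reduction modulo $\hbar$, and the same holds for Levi subalgebras. We choose positive roots so that the off-diagonal terms of the $R$-matrix have weights $(-\bt,\bt)$ with $\bt>0$. The ribbon element $\theta$ acts on the Weyl module $V_\lambda$ by $q^{-(\lambda,\lambda+2\rho)}$.

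We recall the graph algebra $\Lc$, following \cite{BFR1,BFR2}. It is a $U$-module algebra over $\Z[v^{\pm1}]$, the braided tensor product of $g$ handle algebras and $k$ copies of the reflection equation algebra $\Fc$. As a module, it is the tensor product of $2g+k$ copies of the quantum coordinate ring. It is generated by the entries of invertible matrices $B(i),A(i)$, $i\leqslant g$, and $M(j)$, $j\leqslant k$, given in every $U$-module that is free of finite rank. They satisfy
\begin{align}
R_{12}X_1R_{21}X_2&=X_2R_{12}X_1R_{21},\label{re}\\
R_{12}B(i)_1R_{21}A(i)_2&=A(i)_2R_{12}B(i)_1R_{12}^{-1},\label{handle}\\
R_{12}X_1R_{12}^{-1}Y_2&=Y_2R_{12}X_1R_{12}^{-1}.\label{exch}
\end{align}
Here $X$ is any of the matrices and $Y$ belongs to a later tensor factor than $X$. The moment map $\mu\colon\Fc\to\Lc$ is the equivariant homomorphism sending the matrix $M$ of $\Fc$ to
$$
C=\prod_{i=1}^g\bigl(\theta^2B(i)A(i)^{-1}B(i)^{-1}A(i)\bigr)\,M(1)\ldots M(k).
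$$
Its image commutes with $\Lc^U$, and
\begin{equation}\label{mom}
R_{12}C_1R_{21}X_2=X_2R_{12}C_1R_{21}.
\end{equation}
Let $J$ be the $\mu$-image of the kernel of the character $M\mapsto 1$.

We assign to the entry $X_{ab}$ the weight $\wt b-\wt a$. For dominant $\om$, let $k_\om\in\Fc$ be the diagonal entry of $M$ at the highest vector of $V_\om$. The embedding $\Fc\subset U_q(\g)$ given by $R_{12}R_{21}$ takes it to $q^{2h_\om}$. We call $(\om,\wt a)$ the $\om$-degree of a weight vector $a$. By (\ref{mom}),
\begin{equation}\label{qcomm}
\mu(k_\om)\,a=q^{2(\om,\wt a)}a\,\mu(k_\om).
\end{equation}

\begin{lemma}\label{free}
Let $\mathsf R$ be a Noetherian domain over $\Z[v^{\pm1}]$. Then $\Lc_{\mathsf R}$ is Noetherian, and every finitely generated $\Lc_{\mathsf R}$-module becomes $\mathsf R$-free after inverting a non-zero element of $\mathsf R$. The same is true for $\Fc$.
\end{lemma}
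\begin{proof}
We use a filtration, cf.\ \cite{BFR1,Div}. By \cite{Lu2}, the entries of the matrices in one suitable module generate $\Lc$. Give the row index and the column index of each matrix a position, going through the tensor factors in order. Within a handle, the order is row of $B$, row of $A$, column of $B$, column of $A$. For $M(j)$, the row precedes the column. If $X$ has positions $r,c$, give $X_{ab}$ the degree $r\,\hgt a-c\,\hgt b$ plus a large constant.

Consider a term of weight $(-\bt,\bt)$ in one of the $R$-matrices in (\ref{re})--(\ref{exch}). If its legs meet indices in positions $e,e'$, it changes the degree by $(e-e')\hgt\bt$. One has $e<e'$ everywhere, except that $e=e'$ for the first and the last $R$-matrix in (\ref{re}). So, modulo lower degree, entries of different matrices commute up to powers of $v$. The same holds for $X_{ab}$ and $X_{cd}$ modulo products with a factor $X_{a'b'}$ such that $\hgt a'+\hgt b'>\hgt a+\hgt b$. Refine the degree as in \cite[I.8.17]{BG}. The associated graded algebra is then generated by finitely many elements that commute up to powers of $v$. Both statements follow by the usual leading monomial argument.
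\end{proof}

We need one more filtration. The quantum coordinate ring is the union of its truncations $F_n$ to highest weights of height at most $n$. They are free of finite rank, compatible with products and base change, and filtered by tensor products of dual Weyl modules, \cite[Ch.~29]{Lu1}. They induce $U$-stable filtrations of $\Lc$ and $\Fc$. At $v=1$, over any field, the Rees algebras $\tilde\Lc$ and $\tilde\Fc$ are commutative and finitely generated, \cite{Gr}. By the graded Nakayama lemma, a graded module whose components are finite over a local ground ring is finitely generated as soon as its reduction is.

From now on the scalars are $\oo$, unless stated otherwise. By a {\em quantum class} $\C_\hbar[O]$ we mean a quotient of $\Fc$ by a saturated $U$-stable ideal that reduces to $\C[O]$ modulo $\hbar$ and has $\oo$-finite isotypic components. Fix such quantizations of semisimple classes $O_1,\ldots,O_k$, and let $\Ac$ be the corresponding quotient of $\Lc$. It is a flat deformation of $\C[X]$, where
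$$
X=G^{2g}\times O_1\times\ldots\times O_k.
$$
The classical limit of $\mu$ is a map $\mu\colon X\to G$, and we put $Z=\mu^{-1}(1)$. Define
$$
\Bc=\Ac^U,\qquad Q=\Ac/\Ac J,\qquad \Mc_\hbar=Q^U=\Bc/(\Bc\cap\Ac J),\qquad \Mc=\Mc_\hbar\tp_\oo\K.
$$
Then $Q$ is an $(\Ac,\Mc_\hbar)$-bimodule. Projection to invariants shows that $\Bc$ and $\Mc$ are Noetherian.

The Poisson bracket on $X$ is that of Fock and Rosly, \cite{FR}. It differs from a non-degenerate $G$-invariant quasi-Poisson bivector by a bivector tangent to the orbits, \cite{AKM,Mo}. Thus the Hamiltonian vectors together with $\g\cdot x$ span $T_xX$. For $x\in Z$, relation (\ref{mom}) says that the Hamiltonian vector of $f\circ\mu$ is a fixed non-zero multiple of $df_1\cdot x$, where $\g^*\simeq\g$. Hence the bracket is non-degenerate at $x$, and $(\g\cdot x)^\perp=\ker d\mu_x$. If $H$ is the stabilizer of $x$ and $\h$ its Lie algebra, the image of $d\mu_x$ is $\h^\perp$. The space $W=\ker d\mu_x/\g\cdot x$ is a symplectic $H$-module. For reductive $H$,
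\begin{equation}\label{slice}
W\simeq\g^{2g-2}\oplus\h^2\oplus T_{c_1}O_1\oplus\ldots\oplus T_{c_k}O_k,
\end{equation}
where $c_i$ are the last $k$ components of $x$.

\begin{lemma}\label{irr}
For a Levi subgroup $L$, the product of $g$ commutators $L^{2g}\to[L,L]$ is flat with irreducible fibers. The scheme $Z$ is a reduced irreducible complete intersection. The module $Q$ is torsion free, and $\hbar$ is invertible on $\mathrm{Tor}_i^\Fc(\Ac,\oo)$ for $i>0$.
\end{lemma}
\begin{proof}
We may replace $L$ with its simply connected derived group. Let $\Gamma$ be its group of points over a finite field. By the Frobenius formula, every fiber has $|\Gamma|^{2g-1}(1+e)$ points, with $|e|\leqslant\sum_{\chi\neq1}\chi(1)^{2-2g}$. This sum tends to $0$ as the field grows, \cite[Theorem~1.1]{LS}. The Lang--Weil estimate gives the first statement.

It follows that $\mu$ is flat and $Z$ is an irreducible complete intersection. Every element of $G$ is a commutator, \cite{Re}, so there is a point of $Z$ whose first two components generate a dense subgroup of $G$. The scheme $Z$ is smooth there, hence reduced. Flatness gives $\mathrm{Tor}_i^\Fc(\Ac,\C)=0$ for $i>0$, which implies the last statement.
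\end{proof}

For a finitely generated $\Ac_\K$-module $N$, choose a finitely generated $\Ac$-submodule $N_0$ that spans it. Let $\supp N\subset X$ be the support of $N_0/\hbar N_0$. As usual, it is independent of $N_0$, and so is the multiplicity along each of its irreducible components. These multiplicities are additive on subquotients of $N$.

For an ideal $I\subset\Mc$, let $Q(I)$ be the sum of all $U$-stable $\Ac$-submodules of $Q$ whose invariants lie in $I$. It is a saturated sub-bimodule with invariants $I\cap\Mc_\hbar$. We put
$$
N(I)=\bigl(Q/Q(I)\bigr)\tp_\oo\K,\qquad \Ch(I)=\supp N(I)\subset Z.
$$

\begin{lemma}\label{drop}
If $I$ is prime and $I\varsubsetneq I'$, then $\Ch(I')$ contains no irreducible component of $\Ch(I)$.
\end{lemma}
\begin{proof}
By Goldie's theorem, some $b\in I'$ is regular modulo $I$. The kernel of right multiplication by $b$ on $N(I)$ is $U$-stable and has no invariants, so it is zero. Hence $N(I)/N(I)b$ has multiplicity zero along every component of $\Ch(I)$. The module $N(I')$ is its quotient.
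\end{proof}

\section{Highest weights of quantum classes}
Let $\Dc$ be $\Ac$ or a quantum class. Let $x$ be a point where the bracket is non-degenerate, fixed by a subtorus $S\subset T$. Denote by $\hat\Dc$ the completion at the maximal ideal $\m\ni\hbar$ of $x$. Since $\m$ has a centralizing sequence of generators, $\hat\Dc$ is Noetherian and flat over $\Dc$. The following form of the Darboux theorem is well known, cf.\ \cite{Lo}.

\begin{lemma}\label{darboux}
Let $p\in\m$ be an $S$-weight vector with non-zero differential. There is $u\in\m$ of the opposite weight with $[p,u]=\hbar$. Every element of $\hat\Dc$ is uniquely a series $\sum u^ia_{ij}p^j$ with $a_{ij}$ in the centralizer $\hat\Dc'$ of $u,p$. A saturated left ideal containing $p$ is generated by $p$ and its intersection with $\hat\Dc'$.
\end{lemma}
\begin{proof}
Put $\partial=\hbar^{-1}[p,\cdot\,]$, so that $\partial\m^j\subset\m^{j-1}$. Start with a weight vector $u$ such that $\partial u=1+e$, where $e\in\m^j$ and $j\geqslant1$. Subtracting $\sum_{i\geqslant0}(-1)^iu^{i+1}\partial^i(e)/(i+1)!$ from $u$ moves $e$ to $\m^{2j}$. In the limit we get $\partial u=1$, and the expansion is Taylor's formula. The image of the left ideal in $\hat\Dc/\hat\Dc p=\hat\Dc'[\![u]\!]$ is closed and stable under $u$ and $\partial/\partial u$. It is therefore generated by its constant terms.
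\end{proof}

The lemma applies again to $\hat\Dc'$. So $\hat\Dc$ is a formal Weyl algebra on weight vectors, with center $\oo$.

\begin{propn}\label{weights}
Let $a\in O\cap T$. The completion of $\C_\hbar[O]$ at $a$ has Darboux coordinates $z_\al,z_\al^*$ of weights $-\al,\al$, where $\al>0$, $\al(a)\neq1$, and $[z_\al^*,z_\al]=\hbar$. There is $\Lambda_a\in T(\oo)$ congruent to $a$ such that
\begin{equation}\label{k}
k_\om=\om(\Lambda_a)\exp\Bigl(-2\sum_\al(\al,\om)z_\al z_\al^*\Bigr).
\end{equation}
\end{propn}
\begin{proof}
By (\ref{re}), the bivector at $a$ is proportional to $\sum_{\al>0}(\al(a)-1)f_\al\wedge e_\al$, which is non-degenerate on $T_aO$. The exponential in (\ref{k}) induces the same automorphism as $k_\om$, so their ratio is a scalar. This scalar is multiplicative in $\om$ and reduces to $\om(a)$.
\end{proof}

We write $\Lambda_a=q^{2\xi_a}$. It is the highest weight of the $\C_\hbar[O]$-module $\oo[\![z_\al]\!]$. Completing at $a$, one sees that it is the only highest weight of $\C_\hbar[O]$ congruent to $a$. In particular, the weights $\xi_a$ are the weights $\sigma\cdot\lambda$ of \cite{AM1} in the case considered there.

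\begin{lemma}\label{corner}
Let $\om$ be dominant. Suppose that a vector $m$ in an $\Ac$-module is killed by all elements of positive $\om$-degree. Then
$$
\mu(k_\om)m=q^{-4g(\rho,\om)}k_\om^{(1)}\ldots k_\om^{(k)}m,
$$
where $k_\om^{(i)}$ is the image of $k_\om$ in the $i$-th quantum class.
\end{lemma}
\begin{proof}
Such vectors form a space $E$ stable under elements of degree $0$. Let $e_0\in V_\om$ be the highest vector. The entries $(X^{\pm1})_{c0}$ with $c\neq0$ have positive degree. So $X^{\pm1}$ preserves $e_0\tp E$ and acts on it by $(X_{00})^{\pm1}$. Applying (\ref{handle}) to $e_0\tp e_0\tp E$, we find $A_{00}B_{00}=q^{2(\om,\om)}B_{00}A_{00}$ on $E$. Hence each handle contributes to $C_{00}$ the factor $q^{-2(\om,\om+2\rho)}q^{2(\om,\om)}=q^{-4(\rho,\om)}$.
\end{proof}

A {\em datum} $\dt$ consists of a standard Levi subgroup $L$ and $L$-classes $O_i^L\subset O_i\cap L$, $i=1,\ldots,k$. There are finitely many data. We write $\dt\leqslant\dt'$ if $L\subset L'$ and $O_i^L\subset O_i^{L'}$ for all $i$. Let $\Xi$ be the set of $j$ such that $\al_j$ is not a root of $L$. We call $\dt$ {\em resonant} if there are $a_i\in O_i^L\cap T$ such that
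\begin{equation}\label{res}
\om_j(\Lambda_{a_1}\ldots\Lambda_{a_k})=q^{4(g-1)(\rho,\om_j)+m_j(\al_j,\al_j)},\quad m_j\in\Z_{\geqslant0},\quad\mbox{for all } j\in\Xi.
\end{equation}
It will turn out that the choice of $a_i$ is immaterial. The datum with $L=G$ is always resonant.

\section{Coisotropic subvarieties in $Z$}
Given a datum $\dt$, let $P\supset L$ be the standard parabolic subgroup and $S$ the connected center of $L$. Put
$$
X_\dt=L^{2g}\times\prod_i O_i^L,\qquad X_\dt^+=P^{2g}\times\prod_i P\cdot O_i^L,\qquad Z_\dt=Z\cap X_\dt.
$$
A dominant cocharacter with centralizer $L$ has $X_\dt$ as a component of its fixed locus, and $X_\dt^+$ is the corresponding attracting set. The set $Z_\dt$ is non-empty if and only if $a_1\ldots a_k\in[L,L]$ for $a_i\in O_i^L$. This holds for resonant $\dt$. In that case $Z_\dt$ is irreducible, by Lemma \ref{irr}.

We call $x\in Z_\dt$ a {\em base point} if its first two components generate a dense subgroup of $L$ and its last $k$ components lie in $T$. The latter can be prescribed arbitrarily in $O_i^L\cap T$, by adjusting the second handle. A base point has a closed orbit. Its stabilizer is the center of $L$, which is the product of $S$ and the center of $G$.

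Let $Z_\dt^\circ\subset Z_\dt$ be the open set where the stabilizer has identity component $S$. For $x\in Z_\dt^\circ$, formula (\ref{slice}) shows that $S$ has the same non-zero weights in $W$ and in $\g$, and each of them occurs in $W$ at least twice. For a parabolic subgroup $P'$ with Levi factor $L$, let $W_{P'}\subset W$ be the sum of the weight spaces whose weights occur in $\mathrm{Lie}\,P'$.

The map $\mu\colon X_\dt^+\to[P,P]$ is a submersion along $Z_\dt^\circ$. Hence the set $Z_\dt^+$ of points of $Z\cap X_\dt^+$ with limit in $Z_\dt^\circ$ is smooth and irreducible. Denote by $Y_\dt$ the closure of $G\cdot Z_\dt^+$. It is irreducible, contains $Z_\dt$, and has dimension $\dim G/S+\dim W_P$.

Let $Y\subset Z$ be closed and $G$-stable. The tangent cone of $Y$ at $x$ is the preimage of a cone $Y_x\subset W$. We say that $x\in Y$ is {\em principal} if its orbit is closed and no closed orbit in $Y$ has a stabilizer conjugate to a proper subgroup of the stabilizer $H$ of $x$. Write $W=W^H\oplus W'$ as an $H$-module.

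\begin{lemma}\label{branch}
If $x$ is principal in $Y$, then $Y_x$ lies in the product of $W^H$ and the null cone of $W'$. If, moreover, $x\in Z_\dt^\circ$ and $Y_x\supset W_P$, then $Y_\dt$ is an irreducible component of $Y$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset X$ be a Luna slice at $x$, \cite{Ln1}. The closed $H$-orbits in $Y\cap\Sigma$ are fixed points, which gives the first statement.

Let $x\in Z_\dt^\circ$. By the Hilbert--Mumford criterion, $Y\cap\Sigma$ is covered by the attracting sets $\Sigma_{P'}$ of generic cocharacters of $S$. Each $Z\cap\Sigma_{P'}$ is smooth at $x$, with tangent space $W_{P'}$. Since $Y_x\supset W_P$, the set $Y$ contains $Z\cap\Sigma_P$ near $x$. Its $P$-translates contain an open subset of $Z_\dt^+$, so $Y\supset Y_\dt$. All $W_{P'}$ have the same dimension, hence $\dim_xY=\dim Y_\dt$.
\end{proof}

\begin{lemma}\label{order}
A base point of $Z_\dt$ is principal in any closed $G$-stable subset of $Z\cap G\cdot X_\dt^+$ that contains it. If $Z_\dt\neq\emptyset$ and $Y_\dt\subset G\cdot X_{\dt'}^+$, then $\dt\leqslant\dt'$.
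\end{lemma}
\begin{proof}
Every closed orbit in $G\cdot X_\dt^+$ meets $X_\dt$, so its stabilizer contains a conjugate of the center of $L$. This proves the first statement.

Let $P'$ be the standard parabolic subgroup of $\dt'$, and consider the proper map $G\times_{P'}X_{\dt'}^+\to X$. A preimage of a base point $x\in Z_\dt$ is given by a parabolic subgroup $P''=\gamma P'\gamma^{-1}$ containing $L$. There are finitely many of them. The map is an immersion at each, because $\g/\mathrm{Lie}\,P''$ has no $L$-invariants. The germ of $Z_\dt^+$ at $x$ is irreducible, so it lies in one of the resulting smooth branches. Its tangent space is thus contained in $\g\cdot x+T_x(\gamma X_{\dt'}^+)$ for some $\gamma$. Then all weights of $W_P$ occur in $\mathrm{Lie}\,P''$, that is, $P\subset P''$. So $P''=P'$ and $x\in X_{\dt'}^+$, which means $\dt\leqslant\dt'$.
\end{proof}

The next lemma rules out non-abelian stabilizers. We call a closed subset coisotropic if its radical ideal is closed under the bracket.

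\begin{lemma}\label{null}
Let $\h$ be a simple Lie algebra. The null cone of the adjoint group in the symplectic space $\h\tp\C^4$ contains no non-empty closed coisotropic subset.
\end{lemma}
\begin{proof}
Suppose the opposite, and let $\mathsf C$ be the closure of the union of all such subsets. It is coisotropic and stable under the adjoint group, $Sp(4)$, and dilations. Write $\h\tp\C^4=T^*(\h^2)$ with points $(y,\eta)$. Then $\mathsf C$ is conic in $\eta$, so its projection $\mathsf Y\subset\h^2$ is closed and $\mathsf Y\times0\subset\mathsf C$. The Hamiltonian flows of functions of $y$ vanishing on $\mathsf Y$ preserve $\mathsf C$. So all conormal vectors at smooth points of $\mathsf Y$ have nilpotent components. In particular, $\mathsf Y\neq0$.

Choose a smooth point $y=(y_1,y_2)\neq0$ near which $\mathsf Y$ lies in a single Hesselink stratum. By \cite{He,Ki}, there are a grading of $\h$ by a semisimple element $\nu$ and a number $m>0$ with the following properties. The point $y$ lies in $\h_{\geqslant m}^2$, the stratum has tangent space $\h\cdot y+\h_{\geqslant m}^2$ at $y$, and the centralizer of the degree $m$ component $y^0$ of $y$ lies in $\h_{\geqslant0}$.

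Every $\eta\in\h_{\geqslant0}^2$ with $[y_1,\eta_1]+[y_2,\eta_2]=0$ is conormal to $\mathsf Y$. For such $\eta$ the element $\eta_1$ is nilpotent, so $(\eta_1,\nu)=0$. By duality, there is $z\in\h$ with
$$
[z,y_1]\equiv\nu,\qquad[z,y_2]\equiv0\quad\mbox{modulo }\h_{>0}.
$$
A lowest component of $z$ of degree less than $-m$ would centralize $y^0$, so there is none. Hence $[z_{-m},y_1^0]=\nu$ and $[z_{-m},y_2^0]=0$. The elements $y_1^0,\nu,z_{-m}$ span a copy of $\mathfrak{sl}(2)$, so $\mathrm{ad}\,z_{-m}$ is injective on $\h_m$. Thus $y_1^0\neq0$ and $y_2^0=0$. The same argument with $\eta_2$ gives $y_2^0\neq0$, a contradiction.
\end{proof}

We call a non-empty closed subset $Y\subset Z$ {\em admissible} if it is coisotropic in $X$ and the Hamiltonian fields of $G$-invariant functions are tangent to it. Such a set is $G$-stable, because the Hamiltonian fields of the functions $f\circ\mu$ with $f(1)=0$ are tangent to it.

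\begin{propn}\label{geom}
For every admissible $Y$ there is a datum $\dt$ with $Z_\dt\neq\emptyset$ such that $Y_\dt$ is an irreducible component of $Y$ and all base points of $Z_\dt$ are principal in $Y$.
\end{propn}
\begin{proof}
Choose a principal point $x\in Y$. The tangent cone of $Y$ at $x$ is coisotropic. Indeed, normalize the deformation of $Y$ to this cone. Near a general point of the special fiber, the deformation parameter is a power of a coordinate. So the tangent space to the cone at a general point is a limit of coisotropic subspaces. It follows that $Y_x$ is coisotropic in $W$.

By the slice theorem, the Hamiltonian vectors of invariant functions span $W^H$. Translations by these vectors preserve $Y_x$. So $Y_x=W^H\times Y'$, where $Y'$ is coisotropic and lies in the null cone of $W'$, by Lemma \ref{branch}. The closure of the projection of $Y'$ to any symplectic $H^\circ$-submodule of $W'$ has the same two properties. Therefore $W'$ has no $H^\circ$-invariants. A simple ideal of $\h$ would occur in (\ref{slice}) at least $2g\geqslant4$ times, which is impossible by Lemma \ref{null}.

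Thus $S=H^\circ$ is a torus. Its centralizer $L$ is a Levi subgroup containing all components of $x$. The center of $L$ lies in $H$, so its identity component is $S$. The null cone of $W'$ is the union of the Lagrangian subspaces $W_{P'}\cap W'$, and $Y'$ must contain one of them. Conjugating $x$, we make $P'$ standard. Then $x\in Z_\dt^\circ$ for a datum $\dt$, and Lemma \ref{branch} applies. The base points of $Z_\dt$ lie in $Y$ and have stabilizer contained in $H$, so they are principal.
\end{proof}

\section{Specialization at roots of unity}
Let $p$ be a large prime and $\ve\in\bar\Q_p$ a primitive $p$-th root of unity. The field $\bar\Q_p$ is isomorphic to $\C$, so the previous section applies to it. We use the following facts about the specialization $\Lc_\ve$ at $v=\ve$.
\begin{enumerate}
\item[(a)] The quantum Frobenius map identifies the coordinate ring of $G^{2g+k}$ with a central subalgebra $\Zc\subset\Lc_\ve$ defined over $\Z[\ve]$. It is generated by the matrices of Frobenius pull-back modules. The map $\mu$ and the action of $U$ restrict to their classical counterparts, \cite[Ch.~35]{Lu1}, \cite{GJS,BFR2}.
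\item[(b)] The first order term of the commutator in $v-\ve$ induces on $\Zc$ a non-zero multiple of the Fock--Rosly bracket, \cite[Section~4.1]{GJS}. It suffices to know this for $k=0$ and the adjoint group. Indeed, $\Lc$ is a subalgebra in the graph algebra of genus $g+k$, and a biderivation is determined by its restriction along the \'etale map $G\to G_{\mathrm{ad}}$.
\item[(c)] Over $\bar\Q_p$, the invariants of $\Lc_\ve$ are spanned by the image of $\Lc^U$. This is because $F_n\Lc$ is filtered by dual Weyl modules, \cite{Pa}, so the rank of its invariants does not jump.
\item[(d)] The algebra $\Lc_\ve$ is finite over $\Zc$ already over $\Z_p[\ve]$. Indeed, the Frobenius map takes $F_n$ to $F_{pn}$. Modulo $\ve-1$ it becomes the $p$-th power map of the finitely generated commutative algebra $\tilde\Lc\tp\mathbb F_p$, and the graded Nakayama lemma applies.
\end{enumerate}
In the next lemma we also allow $\ve=1$, with ground field $\C$ and $\Zc=\Lc_1$.

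\begin{lemma}\label{adm}
Let $\Lc_t$ be the extension of $\Lc$ to power series in $t=v-\ve$ over the ground field. Let $\Jc_1\subset\Jc_2$ be $t$-saturated left ideals that contain $J$ and are stable under right multiplication by $\Lc^U$. Put $N=\Jc_2/\Jc_1$. Suppose that the support of the $\Zc$-module $N/tN$ is non-empty and lies in a product of $G^{2g}$ and $k$ semisimple classes. Then it is admissible.
\end{lemma}
\begin{proof}
The support lies in $\mu^{-1}(1)$, by (a). By (c), an invariant $f\in\Zc$ lifts to an invariant $\tilde f$. The derivation $t^{-1}[\tilde f,\cdot\,]$ preserves $\Jc_1$ and $\Jc_2$. Hence $\{f,\cdot\,\}$ preserves the annihilator of $N/tN$ and its radical.

The symmetrized product makes the preimage of $\Zc$ in $\Lc_t/t^2\Lc_t$ a commutative and associative square-zero extension of $\Zc$. It has a multiplicative section $s$, since $\Zc$ is smooth. By (b), $s(\Zc)+t\Zc$ is a subalgebra for the original product, and it is a flat first order deformation of $\Zc$. The module $N/t^2N$ is finite over it and flat in $t$. The support is coisotropic by Gabber's theorem, \cite{Ga}.
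\end{proof}

\begin{propn}\label{nonempty}
Every non-zero subquotient of the bimodule $Q\tp_\oo\K$ has non-empty support. In particular, $\Ch(I)$ is admissible for every proper ideal $I\subset\Mc$.
\end{propn}
\begin{proof}
Write the subquotient as $(\Jc_2/\Jc_1)\tp\K$ with saturated left ideals $\Jc_i\subset\Lc_\oo$. Let $n_1,\ldots,n_r$ generate $\Jc_2$. If the support is empty, then
\begin{equation}\label{div}
n_i\equiv(v-1)\sum_jb_{ij}n_j\mod\Jc_1,\qquad b_{ij}\in\Lc_\oo.
\end{equation}
We carry this relation to a root of unity and show that it is impossible there.

{\em Spreading out.} Choose $s_i\in O_i\cap T$. The quantum trace of $M$ in $V_{\om_j}$ acts on $\C_\hbar[O_i]$ by a scalar $\tau_{ij}\in\oo$ congruent to the character value $\chi_j(s_i)$. Let $\mathsf R\subset\oo$ be a finitely generated $\Z[v^{\pm1}]$-algebra over which the $n_i$, the $b_{ij}$, the points $s_i$, and generators of $\Jc_1$ and of the class ideals are defined. We also put into $\mathsf R$ the elements $(\tau_{ij}-\chi_j(s_i))/(v-1)$ and the inverses of all non-zero $\al(s_i)-1$.

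Intersect all the ideals with the $\mathsf R$-forms of $\Lc$ and $\Fc$. By Lemma \ref{free}, after inverting some $f\neq0$ in $\mathsf R$ the quotients by these ideals are free. We may further assume that $N_{\mathsf R}=\Jc_{2,\mathsf R}/\Jc_{1,\mathsf R}$ becomes free, non-zero, and generated by the $n_i$.

{\em A $p$-adic point.} We claim that for large $p$ there is a homomorphism $\phi\colon\mathsf R\to\bar\Z_p$ with $\phi(v)=\ve$ and $\phi(f)\neq0$, which lifts to $\mathsf R\to\bar\Q_p[\![t]\!]$ with $v\mapsto\ve+t$. The function $v-1$ has a zero on $\mathrm{Spec}\,\mathsf R_\Q$. Normalize, shrink around a general point of its divisor, and pass to an \'etale cover. We get a smooth affine scheme over some $\Z[1/n]$ that dominates $\mathrm{Spec}\,\mathsf R$. It has \'etale coordinates $y_1,y_2,\ldots$ such that $v-1=y_1^e$, and the divisor $y_1=0$ is non-empty in characteristic zero. For large $p$ this divisor has an $\bar{\mathbb F}_p$-point. By Hensel's lemma, it lifts to a $\bar\Z_p$-point with $y_1=(\ve-1)^{1/e}$ and arbitrary other coordinates in the residue disc. The function $f$ vanishes on a component of only finitely many fibers of $y_1$, so we can achieve $\phi(f)\neq0$. Varying $y_1$ gives the lift.

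Let $N_\phi\neq0$ be the specialization of $N_{\mathsf R}$ over $\bar\Q_p$.

{\em The classes at $\ve$.} Take $t_i\in T(\bar\Q_p)$ with $\chi_j(t_i)=\phi(\tau_{ij})$. It is integral, and we may take it congruent to $\phi(s_i)$ modulo the maximal ideal. Therefore $\al(t_i^p)=1$ implies $\al(s_i)=1$, and the class $O_i'$ of $t_i^p$ has dimension at least $\dim O_i$.

Consider the support in $G$ of the specialization of the $i$-th quantum class. It is $G$-stable by (a). The quantum trace depends only on the character of a module, and the Frobenius pull-back of $V_{\om_j}$ has character $\chi_j(t^p)$. So the support consists of elements with semisimple part in $O_i'$.

On the other hand, the isotypic components of $\C[O_i]$ with highest weights of height at most $n$ have total dimension $O(n^{\dim O_i})$, \cite{Gr}. The same bound holds for the rank of the image of $F_n\Fc$ in $\C_\hbar[O_i]$. By freeness, it survives specialization. So the support has dimension at most $\dim O_i$. Any non-semisimple class with semisimple part in $O_i'$ has dimension greater than $\dim O_i'$. Hence the support lies in $O_i'$.

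{\em The contradiction.} By Lemma \ref{adm} and Proposition \ref{geom}, the support of $N_\phi$ contains a non-empty set $Z_\dt$ for the classes $O_i'$. This set has a point $x$ over $\bar\Z_p$. Indeed, take Weyl group conjugates of $t_i^p$ for the last $k$ components. Their product is an integral point of the torus $T\cap[L,L]$. If $w$ is a Coxeter element of $L$, then $1-w$ is an isogeny of this torus. So the inverse of the product is a commutator of an integral point of the torus and a representative of $w$. Put this pair in the first handle and $1$ in the others.

The fiber of $N_\phi$ at $x$ is non-zero. Let $\Gamma$ be its $\Lc_{\bar\Z_p}$-submodule generated by the $n_i$. Then $\Gamma$ spans the fiber, and it is finite over $\bar\Z_p$ by (d). But $\Gamma=(\ve-1)\Gamma$ by (\ref{div}), which contradicts Nakayama's lemma.

The last statement follows from Lemma \ref{adm} with $\ve=1$.
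\end{proof}

\begin{corollary}\label{domain}
The algebra $\Mc$ is a domain.
\end{corollary}
\begin{proof}
The sub-bimodule $\bigcap_n\hbar^nQ$ is finitely generated and divisible by $\hbar$. It has empty support and hence vanishes. So $\Mc_\hbar$ is a separated torsion free deformation of the domain $\C[Z]^G$.
\end{proof}

\section{The algebra $\Mc$ near a base point}
Fix a datum $\dt$ and a base point $x\in Z_\dt$ with last components $a_1,\ldots,a_k$. Let $\Ah$ be the completion of $\Ac$ at $x$. For $j\in\Xi$ put $h_j=\frac1{2\hbar}\log\mu(k_{\om_j})$. Then $\hbar h_j\in\Ah J$, and $\mathrm{ad}\,h_j$ is the $\om_j$-degree, by (\ref{qcomm}).

\begin{lemma}\label{normal}
The algebra $\Ah$ has Darboux coordinates $(u_i,p_i)$, $(y_l,y_l^*)$, $(z_s,z_s^*)$, which are $S$-weight vectors with the following properties. The weights of $u_i$ are those of $\g/\mathrm{Lie}\,S$. The pairs $(y_l,y_l^*)$ have weight $0$, and $(z_s,z_s^*)$ have weights $(-\bt_s,\bt_s)$ with $\bt_s$ positive. The last two families give linear coordinates on $W$, with $W_P=\{z^*=0\}$. The left ideal $\Ah J$ is generated by the $p_i$ and the elements $\hbar h_j'$, $j\in\Xi$, where
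\begin{equation}\label{const}
h_j'=c_j-\sum_s(\bt_s,\om_j)n_s,\qquad n_s=\hbar^{-1}z_sz_s^*,\qquad q^{2c_j}=q^{-4(g-1)(\rho,\om_j)}\om_j(\Lambda_{a_1}\ldots\Lambda_{a_k}),
\end{equation}
and $c_j\in\oo$.
\end{lemma}
\begin{proof}
The left ideal $\Ah J$ is saturated, by Lemma \ref{irr}. Apply Lemma \ref{darboux} successively to weight vectors $p_i\in\Ah J$ whose differentials form a basis of the image of $d\mu_x^*$. Then choose the remaining coordinates in the centralizer. The commutator $\mathrm{ad}\,h_j$ determines $h_j$ up to a scalar. Hence
$$
h_j=h_j'+\hbar^{-1}\sum_i(\wt u_i,\om_j)u_ip_i,
$$
with $h_j'$ as in (\ref{const}) for some $c_j\in\oo$.

Complete the functions $\log k_{\om_j}$, $j\in\Xi$, to local coordinates at $1\in G$. Their pull-backs have zero differential at $x$, while the pull-backs of the other coordinates have the same span of differentials as the $p_i$. By Nakayama's lemma, $p_i$ and $\hbar h_j$ generate $\Ah J$.

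To find $c_j$, consider the quotient of $\Ah$ by the left ideal generated by elements of positive $\om_j$-degree. On its generator, $h_j$ acts by $c_j-2(\rho,\om_j)$. It remains to compare this with Lemma \ref{corner} and formula (\ref{k}).
\end{proof}

Thus (\ref{res}) means that $c_j\in(\al_j,\om_j)\Z_{\geqslant0}$ for all $j\in\Xi$. Denote by $\Ah'\subset\Ah$ the closed subalgebra generated by the coordinates $y,y^*,z,z^*$, and by $\Ah''$ the one generated by $z,z^*$. Put $\hat\Mc=\Ah'^S/(\hbar h_j')$. An element of $Q^U$ is killed by $J$, hence by the $p_i$. So its image in $\Ah/\Ah J$ lies in $\hat\Mc$, and we get an algebra homomorphism $\iota\colon\Mc_\hbar\to\hat\Mc$.

For an ideal $I\subset\Mc$, let $\Jc\subset\Ah$ be the completed preimage of $Q(I)$. By Lemma \ref{darboux}, it is generated by the $p_i$ and $\Jc'=\Jc\cap\Ah'$.

\begin{lemma}\label{dense}
The set $\iota(I\cap\Mc_\hbar)$ is dense in the image of $\Jc'^S$ in $\hat\Mc$. In particular, $\iota$ has dense image.
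\end{lemma}
\begin{proof}
By successive approximation, it is enough to check this modulo $\hbar$. Then $Q(I)$ becomes a $G$-stable ideal in $\C[Z]$. The formal subscheme $\{u=0\}$ of $X$ is $S$-stable and transversal to the orbit. Projection along the orbits identifies it with the completion of a Luna slice. The center of $G$ acts trivially, so the stabilizer of $x$ acts through $S$. By the slice theorem, the $G$-invariants of the ideal are dense in the $S$-invariants of its restriction to the slice.
\end{proof}

Suppose that (\ref{res}) holds at $x$, so that $c_j\in\C$. Let $\mathsf D$ be the ordinary Weyl algebra over $\C$ on the symbols $y,y^*,z,z^*$, and put $\mathsf H=\mathsf D^S/(h_j')$. Sending each coordinate to $\hbar^{1/2}$ times the corresponding symbol, we embed $\Ah'$ in $\mathsf D[\![\hbar^{1/2}]\!]$. In this way $\iota$ yields a homomorphism $\Mc\to\mathsf H(\!(\hbar^{1/2})\!)$.

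For a $\mathsf D$-module $F$ with diagonalizable action of the $h_j'$, let $F_0$ be their joint kernel. We denote by $I(F)\subset\Mc$ the annihilator of $F_0(\!(\hbar^{1/2})\!)$.

\begin{lemma}\label{prime}
If $F$ is simple and $F_0\neq0$, then $I(F)$ is prime.
\end{lemma}
\begin{proof}
The $\mathsf H$-module $F_0$ is simple, so $\bar{\mathsf H}=\mathsf H/\Ann F_0$ is prime. Let $b_1,b_2\notin I(F)$ have leading coefficients $\bar b_1,\bar b_2\in\bar{\mathsf H}$. There is an invariant monomial $\bar b$ with $\bar b_1\bar b\,\bar b_2\neq0$. By Lemma \ref{dense}, it is the leading coefficient of some $b\in\Mc$. Then $b_1bb_2\notin I(F)$.
\end{proof}

For $F=\C[y,z]$ the space $F_0$ is non-zero, because each $\al_j$, $j\in\Xi$, occurs among the $\bt_s$. We obtain a prime ideal
$$
I_x=I(\C[y,z]).
$$

\begin{lemma}\label{lower}
The set $\Ch(I_x)$ contains $x$, and its cone at $x$ contains $W_P$.
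\end{lemma}
\begin{proof}
Consider the $\Ah'$-module $\oo[\![y,z]\!]$, where $y^*,z^*$ act as $\hbar$ times the derivatives. Fix a monomial $z^n\in F_0$. By Lemma \ref{dense}, it is killed by $\Jc'^S$. Let $a\in\Jc'$ be a weight vector with $az^n\neq0$, and let $z^{n'}$ occur in $az^n$. Then $z^n(z^*)^{n'}a\in\Jc'^S$ does not kill $z^n$, a contradiction. Hence $\Jc'z^n=0$. Modulo $\hbar$, the ideal $\Jc$ therefore vanishes on $\{p=z^*=0\}$.
\end{proof}

In the following converse we do not assume (\ref{res}).

\begin{propn}\label{local}
Suppose that $Y_\dt\subset\Ch(I)$ and $x$ is principal in $\Ch(I)$. Then (\ref{res}) holds at $x$, and $I\subset I_x$. Moreover, for each $s$ the ideal $\Jc'$ contains a non-zero polynomial in $\hbar n_s$.
\end{propn}
\begin{proof}
By Lemma \ref{dense}, $\Jc'$ is stable under right multiplication by $\Ah'^S$. It is then stable under $\hbar^{-1}\mathrm{ad}\,y_l$ and $\hbar^{-1}\mathrm{ad}\,y_l^*$, so it is generated by $\Jc''=\Jc\cap\Ah''$. Put $N''=\Ah''/\Jc''$. By Lemma \ref{branch}, the tangent cone of the support of $N''/\hbar N''$ lies in the null cone of $S$. Hence every weight space of $N''$ is free of finite rank over $\oo$. This gives the last statement.

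Let $E$ be the sum of the weight spaces of $N''$, extended to the algebraic closure of $\K$. The commuting operators $n_s$ act on $E$ locally finitely. For each $s$ there is $s'\neq s$ with $\bt_{s'}=\bt_s$. The operator $z_sz_{s'}^*$ preserves the weight spaces and shifts $n_s$, so it is nilpotent on each of them. Now
$$
(z_{s'}z_s^*)^r(z_sz_{s'}^*)^r=\hbar^{2r}\prod_{i=1}^r(n_s+i)(n_{s'}-i+1).
$$
So every joint eigenvalue has $n_s\in\Z_{<0}$ or $n_{s'}\in\Z_{\geqslant0}$. The same holds with $s$ and $s'$ interchanged. Thus $n_s$ and $n_{s'}$ are integers, either both negative or both non-negative. In particular, a generalized eigenvector with $n_s<0$ is killed by a power of $z_s$.

The cone of $\Ch(I)$ at $x$ contains $W_P$, so no power of $\prod_sz_s$ kills the generator of $N''$. Hence the zero weight space $E_0$ has a joint eigenvalue $n$ with all $n_s\in\Z_{\geqslant0}$. The $h_j'$ vanish on $E_0$, so $c_j=\sum_s(\bt_s,\om_j)n_s$. This is (\ref{res}).

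The algebra of invariant polynomials in $z,z^*$ is graded by the operators $\mathrm{ad}\,n_s$, and its zero component is generated by the $n_s$. It therefore has only one simple module with the joint eigenvalue $n$. This is the span of the monomials in $z$ killed by the $h_j'$, which is thus a subquotient of $E_0$. By continuity, it is a subquotient over $\Ah''^S$. The two-sided ideal $\Jc''^S$ of $\Ah''^S$ kills $E_0$, hence these monomials. So $\Jc'^S$ kills $F_0(\!(\hbar^{1/2})\!)$ for $F=\C[y,z]$, and $I\subset I_x$.
\end{proof}

\section{Induction from the Borel subgroup}
So far we have not shown that $I_x\neq0$. In this section we construct enough of its elements to bound $\Ch(I_x)$ from above.

Keep the base point $x\in Z_\dt$. Let $\dt'\geqslant\dt$ be a datum with Levi subgroup $L'$ and index set $\Xi'\subset\Xi$. By degree we mean the $\om$-degree for $\om=\sum_{j\in\Xi'}\om_j$. For $d\geqslant0$, let $\Ah\Ah_{>d}$ be the left ideal generated by elements of degree greater than $d$. It is generated by monomials in the coordinates of positive degree, so it is saturated.

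\begin{lemma}\label{ind}
There is a $U$-stable left ideal $\Kc\subset\Ac$ that maps into $\Ah\Ah_{>d}$ and satisfies $\supp(\Ac/\Kc)_\K\subset G\cdot X_{\dt'}^+$.
\end{lemma}
\begin{proof}
Let $\mathfrak l\subset\Ac$ be the preimage of $\Ah\Ah_{>d}$, and put $N=\Ac/\mathfrak l$. We first show that $N/\hbar N$ is supported in $X_{\dt'}^+$. All functions of positive degree are nilpotent on it, so its support lies in the union of the attracting sets for the Levi subgroup $L'$. We have to eliminate the $L'$-classes other than $O_i^{L'}$.

For $\Dc=\C_\hbar[O_i]$, consider the algebra $\Dc_0/(\Dc\Dc_{>d})_0$, where the subscript $0$ means degree zero. Let $E(\Dc)$ be its subalgebra of invariants under the quantum Levi subgroup of $L'$. Form $E(\tilde\Fc)$ in the same way, and let $\tilde G$ be the spectrum of $\tilde\Fc/\hbar\tilde\Fc$. Modulo $\hbar$, the algebra $E(\tilde\Fc)$ is finitely generated. Its reduced spectrum is $\tilde G^{S'}/\!/L'$, where $S'$ is the connected center of $L'$. This variety is finite over $\tilde G/\!/G$, \cite{Ln2}. By the graded Nakayama lemma, $E(\tilde\Fc)$ is finite over $\tilde\Fc^U$. Hence $E(\Dc)$ is finite over $\Dc^U=\oo$.

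The points of $E(\Dc)/\hbar E(\Dc)$ are the $L'$-classes in $O_i\cap L'$. By Hensel's lemma, $E(\Dc)$ has an idempotent equal to $0$ at $O_i^{L'}$ and to $1$ at the other points. Its image in the local ring $\Ah_0/(\Ah\Ah_{>d})_0$ lies in the maximal ideal and therefore vanishes. So its representative in $\Dc_0$ belongs to $\mathfrak l$, as required.

The action of $U$ on $\Ac$ is continuous at $x$. Let $U(\mathfrak b)$ be the Borel subalgebra whose action does not lower degrees. It preserves $\Ah\Ah_{>d}$, hence $\mathfrak l$. Let
$$
\Ind N=\bigoplus_\lambda V_\lambda\tp\Hom_{U(\mathfrak b)}(V_\lambda,N)
$$
be the right adjoint of restriction from $U$ to $U(\mathfrak b)$, applied to $N$. Since restriction is monoidal, $\Ind N$ is an $\Ac$-module, and the natural map $\Ac\to\Ind N$ is $\Ac$-linear. Take its kernel for $\Kc$. It is the largest $U$-submodule of $\mathfrak l$.

As $N$ is torsion free, $\Ind N/\hbar\,\Ind N$ embeds in the classical induced module $\Ind(N/\hbar N)$. The latter is the direct image of a coherent sheaf under the proper map $G\times_BX\to X$, so it is finitely generated and supported in $G\cdot X_{\dt'}^+$.

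It remains to see that $\Ind N$ is finitely generated. Filter $N$ by the images of $F_n\Lc$ and apply the same argument to the Rees module $\tilde N$. The graded components of $\Ind\tilde N$ are finite over $\oo$, and its reduction is finitely generated over $\tilde\Lc/\hbar\tilde\Lc$. The graded Nakayama lemma completes the proof.
\end{proof}

\begin{propn}\label{upper}
Suppose that (\ref{res}) holds at $x$. Let $F$ be a $\mathsf D$-module with diagonalizable $h_j'$ such that the eigenvalues of $\sum_{j\in\Xi'}h_j'$ are real and bounded above. Then $\Ch(I(F))\subset G\cdot X_{\dt'}^+$.
\end{propn}
\begin{proof}
Extend $F$ to a module over the Weyl algebra in all the coordinates. To do so, tensor it with $\C[u_i]$ for each $u_i$ of degree $\leqslant0$ and with $\C[p_i]$ for each $u_i$ of positive degree. Passing to Laurent series in $\hbar^{1/2}$, we get an $\Ah$-module $\Delta$. The eigenvalues of $h=\sum_{j\in\Xi'}h_j$ on $\Delta$ are bounded above. Denote the eigenspaces by $\Delta_n$. We compute in two ways the action of $b\in\Bc$ on $\mathrm{Ext}^\bullet_\Ah(\Ah/\Ah J,\Delta)$ induced by right multiplication on $\Ah/\Ah J$.

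The elements $p_i,\hbar h_j'$ commute and form a regular sequence modulo $\hbar$. So their Koszul complex is a free resolution of $\Ah/\Ah J$, of length $\dim G$. On each new tensor factor, $p_i$ has one-dimensional total cohomology. Hence $\mathrm{Ext}^\bullet$ is a sum of a positive number of copies of $F_0(\!(\hbar^{1/2})\!)$, on which $b$ acts by $\iota(b)$.

Now let $P_\bullet$ be a resolution of $\oo$ by graded free $\Fc$-modules of finite rank. By Lemma \ref{irr} and Nakayama's lemma, $\Ah\tp_\Fc P_\bullet$ is also a resolution of $\Ah/\Ah J$. So $\mathrm{Ext}^\bullet$ is the cohomology of $\Hom_\Fc(P_\bullet,\Delta)$. Since $b$ commutes with $\mu(\Fc)$, it acts on this complex through $\Delta$.

The map $\kappa\colon e\mapsto q^{-2\deg e}k_\om e$ is an $\Fc$-linear endomorphism of $P_\bullet$ that lifts the identity of $\oo$. It is therefore homotopic to the identity. On the value of a cochain at a free generator $e$, it acts by $q^{2(h-\deg e)}$. The complex splits into the kernel of $\kappa-1$ and a subcomplex on which $\kappa-1$ is invertible. The latter is acyclic. So the cohomology is carried by cochains that take each $e$ to $\Delta_{\deg e}$.

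In cohomological degrees up to $\dim G$, only finitely many eigenspaces $\Delta_n$ are involved. For large $d$ they are all killed by $\Ah\Ah_{>d}$. Take $\Kc$ from Lemma \ref{ind} for this $d$. Then $\Kc^U$ acts on $\mathrm{Ext}^\bullet$ by zero, that is, it maps into $I(F)$. Hence the image of $\Kc$ in $Q$ lies in $Q(I(F))$, and $N(I(F))$ is a quotient of $(\Ac/\Kc)_\K$.
\end{proof}

\section{Prime ideals of $\Mc$}
By the classical limit of an ideal $I\subset\Mc$ we mean the image of $I\cap\Mc_\hbar$ in $\C[Z]^G$.

\begin{thm}\label{main}
Let $G$ be simply connected and semisimple, let $g\geqslant2$, and let $\C_\hbar[O_1],\ldots,\C_\hbar[O_k]$ be arbitrary quantum semisimple classes. There is a bijection $\dt\mapsto I_\dt$ from the resonant data onto the prime ideals of $\Mc$ with the following properties.
\begin{enumerate}
\item[(i)] $I_{\dt'}\subset I_\dt$ if and only if $\dt\leqslant\dt'$.
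\item[(ii)] The zero set of the classical limit of $I_\dt$ is the image of $Z_\dt$ in $Z/\!/G$.
\item[(iii)] Every $I_\dt$ is primitive. The datum with $L=G$ gives the zero ideal.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\dt$ be resonant. Choose a base point $x$ at which (\ref{res}) holds, and put $I_\dt=I_x$. Proposition \ref{upper} with $\dt'=\dt$, together with Lemmas \ref{lower}, \ref{order} and \ref{branch}, gives
\begin{equation}\label{sandwich}
Y_\dt\subset\Ch(I_\dt)\subset G\cdot X_\dt^+.
\end{equation}

Now let $I$ be any prime ideal. By Propositions \ref{nonempty} and \ref{geom}, there is $\dt$ such that $Y_\dt$ is a component of $\Ch(I)$ and the base points of $Z_\dt$ are principal. Let $x$ be any of them. By Proposition \ref{local}, condition (\ref{res}) holds at $x$ and $I\subset I_x$. Since $\Ch(I_x)\supset Y_\dt$, Lemma \ref{drop} yields $I=I_x$.

By (\ref{sandwich}) and Lemmas \ref{order} and \ref{branch}, this argument applies to $I=I_\dt$ with the same datum $\dt$. So neither (\ref{res}) nor $I_\dt$ depends on the base point. Thus the map $\dt\mapsto I_\dt$ is well defined and surjective.

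If $I_{\dt'}\subset I_\dt$, then $Y_\dt\subset G\cdot X_{\dt'}^+$ by (\ref{sandwich}), and $\dt\leqslant\dt'$ by Lemma \ref{order}. In particular, the map is injective.

Let us prove the converse. Every datum above a resonant one is resonant, so we may assume that $\dt<\dt'$ and no datum lies strictly between them. We work at a base point of $Z_\dt$, with $\om$ as in Section 7. Let $\Theta$ be the non-empty set of indices $s$ with $(\bt_s,\om)=0$. Each weight occurs at least twice, so there are non-integer numbers $\gamma_s$, $s\in\Theta$, with $\sum\gamma_s\bt_s=0$. Put $\gamma_s=0$ for the other $s$, and consider the simple $\mathsf D$-module
$$
F=\C[y]\tp\bigotimes_{s\notin\Theta}\C[z_s]\tp\bigotimes_{s\in\Theta}z_s^{\gamma_s}\C[z_s^{\pm1}].
$$
Let $z^n\in\C[z]$ be killed by the $h_j'$. Then $F_0$ contains $z^{n+\gamma+e}$ for all integer vectors $e$ supported on $\Theta$ with $\sum e_s\bt_s=0$. The Zariski closure of these exponents contains $n$. A differential operator acts on monomials with coefficients polynomial in the exponent. So an element of $\mathsf H$ that kills $F_0$ also kills $\C[y]z^n$. Hence $I(F)\subset I_\dt$.

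By Lemma \ref{prime}, $I(F)=I_{\dt''}$ for some $\dt''\geqslant\dt$. By Proposition \ref{upper} and Lemma \ref{order}, $\dt''\leqslant\dt'$. For $s\in\Theta$, the operator $n_s$ has infinitely many eigenvalues on $F_0$. On the other hand, the closure of $\iota(I_\dt\cap\Mc_\hbar)$ contains a non-zero polynomial in $\hbar n_s$, by Proposition \ref{local} and Lemma \ref{dense}. So $\dt''\neq\dt$. Therefore $\dt''=\dt'$, which proves (i).

The zero set in (ii) is the image of $\Ch(I_\dt)$ in $Z/\!/G$. Both $Y_\dt$ and $Z\cap G\cdot X_\dt^+$ have the same image as $Z_\dt$, so (ii) follows from (\ref{sandwich}).

Finally, $\Mc$ is a Noetherian algebra of countable dimension over an uncountable field. Hence each prime ideal is an intersection of primitive ones. This intersection is finite, so the ideal is primitive. The zero ideal is prime by Corollary \ref{domain}, and by (i) it corresponds to the greatest datum.
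\end{proof}

A datum is resonant exactly when all the data above it with maximal proper Levi subgroups are. So the spectrum of $\Mc$ is the face poset of a finite simplicial complex whose vertices are the resonances at single simple roots. In particular, we have the following criterion.

\begin{corollary}
The algebra $\Mc$ is simple if and only if
$$
\om_j(\Lambda_{a_1}\ldots\Lambda_{a_k})\neq q^{4(g-1)(\rho,\om_j)+m(\al_j,\al_j)}
$$
for all $j$, all $m\in\Z_{\geqslant0}$, and all $a_i\in O_i\cap T$.
\end{corollary}

For $G=SL(n)$, let the $i$-th class be realized on the modules of highest weights $\sigma\cdot\lambda_i$, as in \cite{AM1}. Then $\Mc$ fails to be simple precisely when, for some admissible permutations $\sigma_i$ and some $j<n$, the first $j$ coordinates of $\sum_i\sigma_i\cdot\lambda_i-(2g-2)\rho$ add up to a non-negative integer, modulo $\frac{\pi\sqrt{-1}}{\hbar}\Z$.

To illustrate the theorem for general $G$, take $k\geqslant2$ generic points $a_i\in T$ with $a_1\ldots a_k=1$. Quantize their classes on Verma modules with highest weights $\xi_i$ such that $\sum_i\xi_i=(2g-2)\rho$. A resonance at $\al_j$ for the points $w_ia_i$ forces all $w_i^{-1}\om_j$ to coincide. It then requires $(2g-2+k)(w_1\rho-\rho,\om_j)\geqslant0$, that is, $w_i\om_j=\om_j$. So there is one resonant datum for each standard Levi subgroup, and the $2^{\mathrm{rk}\,G}$ prime ideals of $\Mc$ form a Boolean lattice.

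\end{document}
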